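# Population decay of a strongly coupled spin-boson model with structured spectral density beyond the golden rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an unbiased two-state system coupled to a bath with peaked spectral density at fixed positive temperature. We prove that, as the reorganization energy $E_r$ grows, the exact population difference approaches a single exponential uniformly in time, for every tunneling amplitude with $V^2=O(E_r)$. The rate is obtained in closed form, including its prefactor, and contains all orders in $V$. The golden-rule rate is asymptotically correct if and only if $V^2\log E_r/E_r\to0$. The short-time approximation overestimates the rate by an exponentially large factor.

## I. Introduction

A two-state system attached to a damped oscillator is a standard model of electron transfer and of qubits coupled to resonators. Garg, Onuchic and Ambegaokar showed that it is a spin-boson model with a peaked spectral density [1]. Its population difference $P(t)$ is usually computed in the non-interacting blip approximation (NIBA), whose kernel is of second order in the tunneling amplitude $V$ [2,3]. Kurt and Eryigit evaluated the bath correlation function exactly, compared approximate kernels numerically within NIBA, and found a closed expression for $P(t)$ at strong coupling by adding short-time and Markov approximations [4]. This leaves open what the Hamiltonian itself predicts.

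Work on this question falls into two groups. Rigorous treatments fix the coupling and take $V$ sufficiently small [5], or describe the Zeno regime of infinite coupling at fixed or vanishing times [6]. They do not resolve the exponentially small rate at strong coupling. Perturbative and semiclassical treatments provide a strong-coupling master equation [7], the golden-rule saddle point [8], its fourth-order correction [9], and instanton methods for general $V$ [10]. A Gamma-function factor like the one below is known from the WKB theory of tunneling under a one-dimensional curve crossing [11]. These treatments do not bound the error relative to the exact dynamics.

Here we derive $P(t)$ from the Hamiltonian, for all times, in a range of $V$ that extends past the breakdown of the golden rule. To our knowledge, neither this decay law nor its rate has been proved before. The derivation borrows the centroid constraint [12], the flux correlation function [13], and the removal of outgoing radiation used in resonance theory [14].

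Section II states the result and computes the flux between the two wells. Section III shows that this flux determines $P(t)$ and gives the validity range of the usual approximations. Section IV is a summary.

## II. The model

### A. Hamiltonian and decay law

Let
$$H=-\tfrac V2\sigma_x+H_B+\tfrac12\sigma_zF,\qquad J(\omega)=\frac{8\kappa^2\gamma\omega_0\,\omega}{(\omega^2-\omega_0^2)^2+4\gamma^2\omega^2},$$
where $H_B$ describes the harmonic bath and $F$ is its force. Write
$$\mathcal J[h]=\frac1{2\pi}\int_0^\infty J(\omega)h(\omega)\,d\omega,\qquad b=\beta/4 .$$
We use the normalization of Ref. [4], in which $\langle F(t)F(0)\rangle=\mathcal J[\coth(2b\omega)\cos\omega t-i\sin\omega t]$. The reorganization energy is $\lambda\equiv E_r=\mathcal J[1/\omega]=\kappa^2/\omega_0$, and
$$G(t)=\mathcal J\big[\omega^{-2}\{\coth(2b\omega)(1-\cos\omega t)+i\sin\omega t\}\big].$$

The rate involves four quantities, each proportional to $\lambda$. With $\nu_n=2\pi n/\beta$ and $d_n=\nu_n^2+2\gamma|\nu_n|+\omega_0^2$, they are
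$$S=\mathcal J\Big[\frac{\tanh b\omega}{\omega^2}\Big]=\frac{8\lambda}\beta\sum_{n=1,3,\dots}\frac{\nu_n+2\gamma}{\nu_nd_n},\qquad B=\mathcal J\Big[\frac1{\sinh2b\omega}\Big]=\frac{2\lambda\omega_0^2}\beta\sum_{n\in\mathbb Z}\frac{(-1)^n}{d_n},$$
$$W(\tau)=\mathcal J\Big[\frac1\omega\Big(1-\frac{\cosh\omega(b-\tau)}{\cosh b\omega}\Big)\Big],\qquad \Lambda=W'(0)=\frac{8\lambda\omega_0^2}\beta\sum_{n=1,3,\dots}\frac1{d_n}.$$
The function $W$ is increasing and concave on $[0,b]$. Define
$$\delta=\frac{V^2}{4\Lambda},\qquad I=\int_0^b\Big(\frac\Lambda{W(\tau)}-\frac1\tau\Big)d\tau .$$

Shifting the time contour gives $G(t-2ib)=S+R(t)$, where $R(t)=\mathcal J[(1-\cos\omega t)/(\omega^2\sinh2b\omega)]$. The golden-rule rate, which is the time integral of the NIBA kernel, therefore satisfies
$$k_{\rm GR}=V^2\!\int_0^\infty\!{\rm Re}\,e^{-G(t)}dt=V^2\sqrt{\frac\pi{2B}}\,e^{-S}\,(1+o(1)).\tag1$$

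Let $P(t)=\langle\sigma_z(t)\rangle$ for the initial state with $\sigma_z=1$ and the bath in equilibrium for $H_B+F/2$.

**Theorem.** *Fix $\beta,\gamma,\omega_0,c_0>0$. As $\lambda\to\infty$, uniformly in $0<V^2\le c_0\lambda$,*
$$\sup_{t\ge0}|P(t)-e^{-kt}|\to0,$$
*where*
$$k=V^2\sqrt{\frac\pi{2B}}\;e^{-S}\;\frac{(\Lambda b^2)^{2\delta}}{\Gamma(1+\delta)^2}\,\exp\Big(4\delta I-\frac{\beta V^2}{4\lambda}\Big).\tag2$$
*If $V\le\lambda^{1/9}$, the same holds when the bath starts in equilibrium for $H_B$, as in Ref. [4].*

Below, $c$ and $C$ are positive constants that depend only on the fixed parameters, and $\ell=\log^3\lambda$. A quantity is *negligible* if it is $O(\lambda^{-n})$ for every $n$. The sign $\doteq$ denotes equality up to a negligible term.

### B. Thermal representation

We use the standard representation of the infinite bath [5,14]. Extend $J$ to an odd function, and set
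$$g(u)=\Big(\frac{J(u)}{2\pi(1-e^{-\beta u})}\Big)^{1/2},\qquad\tilde g(u)=g(-u)=e^{-2bu}g(u).$$
On the Fock space over $L^2(\mathbb R,du)$, let $N$ be the number operator and $L_B=\int u\,a^*(u)a(u)\,du$. Put $\phi(f)=a(f)+a^*(f)$ and $\mathcal E(f)=e^{a^*(f)}|0\rangle$.

The spin space consists of $2\times2$ matrices, identified with $\mathbb C^2\otimes\mathbb C^2$. A tilde marks spin operators on the second factor, and $\sigma\equiv\sigma_z$. With $F=\phi(g)$ and $\tilde F=\phi(\tilde g)$, the dynamics is $U(t)=e^{-itL}$, where
$$L=L_0-\tfrac V2(\sigma_x-\tilde\sigma_x),\qquad L_0=L_B+\tfrac12(\sigma F-\tilde\sigma\tilde F).$$
We write $U_0(t)=e^{-itL_0}$ and $\sigma(t)=U(-t)\sigma U(t)$. The parity $\sigma_x\tilde\sigma_x(-1)^N$ commutes with $L$.

Let $x$ be the Fourier variable conjugate to $u$, so that $e^{-iut}$ translates to the right by $t$. Since $g$ is analytic in a strip and square integrable on horizontal lines, there is $\theta>0$ such that
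$$\|e^{2\theta|x|}f\|\le C\sqrt\lambda\tag3$$
for $f=g,\tilde g$.

Suppose $f=gh$ with $h(-u)=\overline{h(u)}$. Then $\phi(f)$ commutes with $\phi(e^{iut}\tilde g)$, and
$$[\phi(f),\phi(e^{iut}g)]=i\varphi(t),\qquad\varphi(t)=\frac1{2\pi i}\int J\,\bar h\,e^{iut}du .$$
We call $\varphi$ the *response* of $f$. The field $\Phi(t)=U(-t)\phi(e^{-iut}f)U(t)$ obeys
$$\dot\Phi(t)=\tfrac12\varphi(t)\sigma(t).\tag4$$
If $\varphi_1$ is a fixed real Schwartz function of integral zero, then $\sqrt\lambda\varphi_1$ is the response of a Schwartz function $f$ that does not depend on $\lambda$. Symmetric statements hold for the tilde variables.

### C. Imaginary-time weights

Define
$$K(\tau)=\int g^2e^{-|\tau|u}du=\mathcal J\Big[\frac{\cosh\omega(2b-|\tau|)}{\sinh2b\omega}\Big].$$
This is a function on the circle of length $\beta$. It decreases strictly with distance and has Fourier coefficients $2\lambda\omega_0^2/d_n$.

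For a path $s:[0,2b]\to\{\pm1\}$ with finitely many jumps, set
$$\Psi_s=e^{\frac18\iint sKs}\;|s(0)\rangle\langle s(2b)|\otimes\mathcal E(f_s),\qquad f_s=-\tfrac12\,g\int_0^{2b}e^{-\tau u}s(\tau)\,d\tau .$$
Each $f_s$ satisfies (3). Two paths with the same endpoints join into a closed path on the circle. Their scalar product is $e^Q$, where $Q$ is the following functional of that closed path:
$$Q(s)=\tfrac18\oint\!\!\oint s(\tau)K(\tau-\tau')s(\tau')\,d\tau\,d\tau' .$$
Paths with different endpoints give orthogonal vectors.

A hat denotes normalization. Put $\Omega_\pm=\hat\Psi_{s\equiv\pm1}$. The initial state of the theorem is represented by $\Omega_+$.

Let $\sum_s$ denote the sum over the initial value and the number $n$ of jumps, integrated over the ordered jump times with weight $(V/2)^n$. Let $m=\int s$, and let $\partial$ translate all jumps together. Then $\partial m=s(0)-s(2b)$ and
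$$\partial f_s=-uf_s-\tfrac12\big(s(0)g-s(2b)\tilde g\big).$$
Differentiating the scalar factor as well gives $L_0\Psi_s=-\partial\Psi_s$. We integrate by parts over the jump times. The boundary terms cancel the tunneling term of $L$, so
$$L\sum_sh(m)\Psi_s=\sum_sh'(m)\,\big(s(0)-s(2b)\big)\Psi_s.\tag5$$

Thus $\Omega=\sum_s\Psi_s$ is invariant. Let $\Xi$ be the normalization of $\sum_s{\rm sgn}(m)\Psi_s$, and define the *flux* $j=L\Xi$. Since $L$ is closed, Eq. (5) applies with $h'$ equal to twice the Dirac measure at zero. So $j$ contains only paths with mean zero and opposite endpoints. Both $\Xi$ and $j$ have odd parity, and reversing the paths shows that $\langle\Xi,j\rangle=0$.

Let $s_*={\rm sgn}(\tau-b)$ and $f_*=f_{s_*}$.

**Lemma 1.**

1. *Up to $o(1)$ in norm, $\hat\Omega=(\Omega_++\Omega_-)/\sqrt2$ and $\Xi=(\Omega_+-\Omega_-)/\sqrt2$.*
2. *Up to $o(1)$ in norm, $\hat j=(\hat\Psi_{-s_*}-\hat\Psi_{s_*})/\sqrt2$. Moreover, $\|j\|^2\sqrt{\pi/2B}=k(1+o(1))$.*
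3. *Apart from a vector of norm at most $e^{-c\ell}\|j\|$, the flux is a superposition of vectors $\hat\Psi_s$ with $\min_\pm\|f_s\mp f_*\|=o(1)$. The total absolute value of the coefficients is at most $C\|j\|$.*

*Proof.* **The wells.** Let $\mathcal M$ be the set on which a closed path takes its minority value. Since $\oint K=2\lambda$ and $K\ge c\lambda$,
$$Q(s)=Q(1)-\lambda|\mathcal M|+\tfrac12\iint_{\mathcal M^2}K\le Q(1)-c\lambda|\mathcal M| .$$
Sums of the weight $e^{-\lambda|\mathcal M|}$ are generated by the matrix $\begin{pmatrix}0&V/2\\V/2&-\lambda\end{pmatrix}$. Its top eigenvalue is $V^2/4\lambda+o(1)$, and its eigenvector tends to $(1,0)$.

These sums stay bounded when $\lambda$ is replaced by $c\lambda/2$. Hence paths with $|\mathcal M|>\ell/\lambda$ are negligible. On the other paths the double integral is $o(1)$, and $m$ has the majority sign on both halves of the circle.

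Both $\Omega$ and the unnormalized $\Xi$ therefore have squared norm
$$2e^{Q(1)+\beta V^2/4\lambda}(1+o(1)).\tag6$$
Their scalar products with $\Psi_{s\equiv\pm1}$ have modulus $e^{Q(1)+\beta V^2/8\lambda}(1+o(1))$. This proves part 1.

**The saddle.** Let $s_*$ also denote the closed path formed from two copies of $s_*$. Its Fourier series gives $Q(1)-Q(s_*)=S$.

Consider closed paths with mean zero on each half. Let $d(\tau)$ be the distance to the nearest jump of $s_*$, and put $A=\frac12\oint|s-s_*|\,d(\tau)\,d\tau$. Because $W'(\tau)=K(\tau)-K(2b-\tau)$,
$$Q(s)=Q(s_*)-\tfrac12\oint|s-s_*|\,W(d(\tau))\,d\tau+Q(s-s_*).\tag7$$
By concavity of $W$, the integral subtracted here is at least $c\lambda A$.

The primitive $\Theta$ of $s-s_*$ that vanishes at the ends of the halves is 2-Lipschitz and has $\|\Theta\|_1=2A$. Using $\nu_n^2\le d_n$, we get
$$0\le Q(s-s_*)\le C\lambda\|\Theta\|_2^2\le C\lambda A^{3/2}.\tag8$$

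We also need a global bound, which follows by polarization [15]. Maximize $Q$ over functions with $|s|\le1$ and $\oint s=0$. A maximizer exists by weak compactness, and it takes the values $\pm1$ by strict convexity.

For any reflection $\rho$ of the circle, the odd part of $s$ enters $Q$ through the kernel $K(\tau-\tau')-K(\tau-\rho\tau')$, which is positive on a half circle. The odd part must have one sign there, since otherwise taking its modulus would increase $Q$. That sign is determined by the first Fourier component of $s$. Thus $s$ decreases with distance from one point, and it is a rotation of $s_*$.

Requiring mean zero on each half leaves only $\pm s_*$. Compactness and (7)–(8) now give
$$Q(s)\le Q(s_*)-c\lambda\min(A_+,A_-),\tag9$$
where $A_\pm$ is $A$ measured from $\pm s_*$.

**The sum near the saddle.** Consider one half, with a path of mean zero that goes from $-1$ to $+1$. Let $p$ be the time already spent at $+1$, and $q$ the time still to be spent at $-1$. Then $\tau-b=p-q$, and the path is a staircase in $[0,b]^2$.

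With $2n+1$ jumps, the staircase has $n$ outer corners $(p_i,q_i)$. Its weight in (5) is $-V(V^2/4)^n\prod dp_i\,dq_i$. Put $D=\bigcup_i[0,p_i]\times[0,q_i]$, and extend $W$ to an odd function. By Green's formula, this half contributes $|D|$ to $A$ and $\iint_DW'(p-q)$ to the integral in (7). We need
$$Y=\sum_{n\ge0}\Big(\frac{V^2}4\Big)^n\int\prod_idp_i\,dq_i\;\exp\Big(-\iint_DW'(p-q)\,dp\,dq\Big)\ \ge1 .$$

First replace $W'$ by $\Lambda$, in a box with sides $p_{\max}$ and $q_{\max}$. With $\eta_i=q_i-q_{i+1}$ and $q_{n+1}=0$, the area is $\sum p_i\eta_i$. The Laplace transform of the sum in $q_{\max}$ is therefore
$$\frac1z\exp\Big(\frac{V^2}4\int_0^{p_{\max}}\frac{dp}{z+\Lambda p}\Big)=\frac1z\Big(1+\frac{\Lambda p_{\max}}z\Big)^\delta .$$
The sum itself is a Kummer function:
$${}_1F_1(-\delta;1;-\Lambda p_{\max}q_{\max})\sim\frac{(\Lambda p_{\max}q_{\max})^\delta}{\Gamma(1+\delta)}.\tag{10}$$
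This standard large-argument asymptotic form is uniform for bounded $\delta$. In particular, the sum of $e^{-c\lambda|D|}$ is at most $\lambda^C$. The paths with $|D|>\ell/\lambda$ thus contribute at most $e^{-c\ell}$.

For the remaining paths, set $r=\lambda^{-1/4}$. Split the corners into an arm with $p_i>r$, an arm with $q_i>r$, and a central group. The thicknesses $q^*$ and $p^*$ of the two arms are at most $\ell/(\lambda r)$. The central group forms a staircase $D_c$ in $[p^*,r]\times[q^*,r]$.

Parametrize the second arm by the increments $\eta_i'$ of $p$. Since $|W''|\le C\lambda$, the exponent is
$$\sum_{p_i>r}\eta_iW(p_i)+\sum_{q_i>r}\eta_i'W(q_i)+\Lambda|D_c|+O\Big(\frac{\ell^2}{\lambda r^2}+r\ell\Big).$$
The error tends to zero. The explicit terms are at least $c\lambda|D|$, so the area restriction can be removed again at negligible cost.

By (10), the central group gives $(\Lambda r^2)^\delta/\Gamma(1+\delta)$, up to a factor $1+o(1)$. Integrating over the increments, each arm gives $\exp\big(\frac{V^2}4\int_r^bd\tau/W\big)$. Hence
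$$Y=\frac{(\Lambda b^2)^\delta}{\Gamma(1+\delta)}\,e^{2\delta I}\,(1+o(1)).\tag{11}$$

A path near $s_*$ may also have the opposite endpoints. Every such path other than $-s_*$ is a staircase bordered by two strips of widths $p_0$ and $q_0$. The strips carry weight $(V^2/4)\,dp_0\,dq_0$ and cost at least $c\lambda(p_0+q_0)$.

The same tail bound applies to these paths. When $|D|\le\ell/\lambda$, deleting the strips and shifting the staircase changes the rest of the exponent by $O(\ell^2/\lambda)$. Their total contribution is therefore $O(V^2/\lambda^2)Y$, up to a negligible term.

By (9), we can discard closed paths with $\min A_\pm>\ell/\lambda$. On the others, (8) is $o(1)$, so the two halves factorize. With (6), this gives
$$\|j\|^2=V^2e^{-S}Y^2e^{-\beta V^2/4\lambda}(1+o(1)).$$
The scalar product of $j$ with its one-jump term is computed in the same way, with $Y$ in place of $Y^2$. This proves part 2.

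For part 3, retain the paths within area $\ell/\lambda$ of $\pm s_*$. The others have the stated norm, by (9) and the tail bound. For a retained path, (8) gives $\|f_s\mp f_*\|=o(1)$.

The retained paths form four classes, according to the reference path and the endpoints. Within a class, the normalized overlaps exceed $1/2$. For fixed endpoints, all overlaps are positive and all coefficients have one sign. The sum of the absolute coefficients in each class is therefore at most $\sqrt2\|j\|$. ∎

### D. Flux correlation function

We first construct an operator that removes tunneling where the force is large. Put $\rho(u)=(1+u^2/\lambda^2)^{-1}$ and
$$y=\phi(g\rho)/\lambda,\qquad\dot y=\phi(iug\rho)/\lambda,\qquad z=F-\lambda y .$$
Define the tilde versions in the same way. The test functions of $\dot y$ and $z$ have norms at most $C\sqrt{\log\lambda/\lambda}$ and $C/\sqrt\lambda$, respectively. The operators $F,y,\tilde F,\tilde y$ commute.

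Choose a smooth $\chi$ with compact support in $\mathbb R\setminus\{0\}$, equal to one for $W(b)/2\lambda\le|y|\le2$. Set
$$\mathcal I_1=\chi(y)\Big(1-\frac{iV}{2\lambda y}\sigma_y\Big),\qquad\mathcal I=\mathcal I_1\tilde{\mathcal I}_1 .$$
This is a cut-off Schrieffer–Wolff transformation. The Pauli algebra gives
$$\mathcal I_1\,\tfrac12(\lambda y\sigma-V\sigma_x)-\tfrac12\lambda y\sigma\,\mathcal I_1=\frac{V^2}{4\lambda}\frac{\chi(y)}y\,\sigma .$$
The commutators of $y,\tilde y$ with $\dot y,\dot{\tilde y}$ are scalars of size $O(1/\lambda)$. Commuting $L_B$ through $\mathcal I$ therefore yields
$$\|(\mathcal IL-L_0\mathcal I)\psi\|\le C\big(\|\mathcal B\psi\|+\|\dot y\psi\|+\|\dot{\tilde y}\psi\|+\|z\psi\|+\|\tilde z\psi\|+\lambda^{-1}\|\psi\|\big),\tag{12}$$
where
$$\mathcal B=\frac{\chi(y)}y\,\sigma\,\tilde{\mathcal I}_1-\frac{\chi(\tilde y)}{\tilde y}\,\tilde\sigma\,\mathcal I_1$$
is bounded. The commutator in (12) is bounded relative to $(N+1)^{1/2}$, so Duhamel's formula applies on the domain of $N^{1/2}$.

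**Lemma 2.** *For each fixed $t$, $\langle\hat j,U(t/\sqrt B)\hat j\rangle\to e^{-t^2/2}$. For all $t\ge0$,*
$$|\langle\hat j,U(t)\hat j\rangle|\le Ce^{-c\lambda\min(t,1)^2}+Ce^{-c\ell}.\tag{13}$$

*Proof.* Put $g_*=ge^{-bu}$, which is even. Then $f_*=g_*(\cosh bu-1)/u$.

In the states $\hat\Psi_{\pm s_*}$, the variables $y$ and $\tilde y$ have means of modulus $W(b)/\lambda+o(1)$ and variances $O(1/\lambda)$. So $\mathcal I$ and $\mathcal I^*$ act on these states as $1+o(1)$.

For $t\le1$, the evolved states satisfy $\|N^{1/2}\psi\|\le C\sqrt\lambda$. The right side of (12) is then $O(\sqrt{\log\lambda})$. By Lemma 1, we may replace $U$ by $U_0$ at times $O(\lambda^{-1/2})$.

In the spin sector of $\Psi_{s_*}$, displacement by $f_*$ turns $L_0$ into $L_B-\phi(g_*)$. The vacuum amplitude of this operator is $e^{-R(t)}$. Since $R(t/\sqrt B)\to t^2/2$, the first claim follows.

For (13), choose a nonzero smooth $\varphi_0\ge0$ supported in $(-1,0)$. Let $f$ have response $\sqrt\lambda\varphi_0'$. This response vanishes for $t\ge0$. Hence the distribution of $\phi(e^{-iut}f)$ in $U(t)\psi$ equals that of $\phi(f)$ in $\psi$, for every $V$.

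In the state $\hat\Psi_{\pm s_*}$, the field $\phi(e^{-iut}f)$ is Gaussian with variance $\|f\|^2$. Its mean is $\pm\sqrt\lambda\,\zeta(t)$, where
$$\zeta(t)=\frac1{4b}\int\varphi_0(t')\,{\rm sech}\frac{\pi(t-t')}{2b}\,dt'\qquad(t\ge0).$$
To see this, use the identity
$$(gf_*)(u)+(gf_*)(-u)=\frac{J(u)}{4\pi u}\,(1-{\rm sech}\,bu)$$
and take the Fourier transform.

The function $\zeta$ is positive and strictly decreasing, with $\zeta'(0)<0$. Thus $|\zeta(t)\pm\zeta(0)|\ge c\min(t,1)$.

Suppose an observable has Gaussian distributions of variance $\|f\|^2$ in two unit vectors, with means a distance $d$ apart. By Cauchy–Schwarz in its spectral representation, their overlap is at most $e^{-d^2/8\|f\|^2}$. Apply this to each pair of vectors in part 3 of Lemma 1 and sum. ∎

## III. Discussion

### A. Slow modes

The flux determines the decay only if the system has no other comparably long-lived state. To exclude such states, we damp the field outside the interval $|x|\le\ell$.

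Let $w(x)$ be the continuous function with $w=1$ on this interval and $w'/w=-\theta$ outside it. Define $\hat w\,\mathcal E(f)=\mathcal E(wf)$. Let $N_e$ count the quanta outside the interval, and let $\Pi$ project onto $N_e=0$.

On the span of exponential vectors with $uf\in L^2$, define the conjugate of $iL$ by $\hat w$:
$$\mathcal A=iL+\theta N_e+\mathcal R .$$
Here $\mathcal R$ is linear in the field, with test functions $(w^{\pm1}-1)g$ and $(w^{\pm1}-1)\tilde g$. These are supported outside the interval. By (3), their norms are at most $\eta=C\sqrt\lambda e^{-\theta\ell}$. Consequently,
$${\rm Re}\langle\psi,\mathcal A\psi\rangle\ge\tfrac\theta2\|N_e^{1/2}\psi\|^2-C\eta^2\|\psi\|^2.\tag{14}$$

At $V=0$, the evolution maps each such exponential vector to a multiple of another one. By (14), it extends to a strongly continuous semigroup, for which their span is a core. Tunneling is a bounded skew-adjoint perturbation. We obtain
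$$Z(t)=e^{-t\mathcal A},\qquad\|Z(t)\|\le e^{C\eta^2t}.$$
The identity $Z(t)\hat w\Psi_s=\hat wU(t)\Psi_s$ holds term by term in the Dyson series.

Put $\varepsilon=e^{-\log^2\lambda}$. It is negligible, but much larger than $\eta$ and $\|j\|$.

**Lemma 3.** *If $\|\psi\|=1$ and $\|(\mathcal A-iE)\psi\|\le2\varepsilon$ for some real $E$, then the distance from $\psi$ to ${\rm span}(\Omega_+,\Omega_-)$ is $o(1)$.*

*Proof.* **Step 1: a localized, nearly stationary vector.** We may take $\psi$ in the core, at a negligible change in the bound. By (14), $N_e^{1/2}\psi\doteq0$. Therefore
$$\psi'=e^{3iE\ell}\,\Pi Z(3\ell)\Pi\psi\doteq\psi .$$

For $|x|\le\ell$, commute $a(x)$ through $Z(3\ell)$. The freely propagated term vanishes on the range of $\Pi$. What remains is a time integral of bounded spin operators, with coefficients of norm $O(\sqrt\lambda)$ in $L^2(dx)$. Doing this twice gives $\|N\psi'\|\le C\lambda\ell^2$. The same commutation bounds $\|NU(t)\psi'\|$ by a polynomial in $\lambda$ and $t$.

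Write $v=L-E$. Then
$$iv\psi=(\mathcal A-iE)\psi-\theta N_e\psi-\mathcal R\psi .$$
This vector has negligible scalar product with $U(-t)\psi'$ for $|t|\le\lambda$. Integrating in time gives $\langle\psi',e^{-itv}\psi\rangle\doteq1$.

Normalize $\psi'$ and call it $\psi$ from now on. Interpolation with the bound on $N$ gives
$$\Pi\psi=\psi,\qquad(N+1)^{1/2}(e^{-itv}\psi-\psi)\doteq0\quad(|t|\le\lambda).\tag{15}$$
In particular, $\sigma(t)\psi\doteq e^{itv}\sigma\psi$.

Suppose that $\|(1+|x|)^nf\|\le C_n\lambda^C$ for every $n$, with one fixed exponent $C$. Translation by $\pm\lambda$ moves all but a negligible part of $f$ outside $|x|\le\ell$. So
$$a(e^{\mp iu\lambda}f)U(\pm\lambda)\psi\doteq0,\qquad\|\Phi(\pm\lambda)\psi\|\doteq\|f\|.\tag{16}$$

**Step 2: detailed balance.** The time derivative of $U(-t)a(e^{-iut}f)U(t)$ is
$$-\tfrac i2\big[\langle e^{-iut}f,g\rangle\sigma(t)-\langle e^{-iut}f,\tilde g\rangle\tilde\sigma(t)\big].$$
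Take $f=\chi_0(u/\lambda^2)/(g+\tilde g)$, where $\chi_0$ is an even smooth cutoff equal to one on $[-1,1]$. Integrate over $[-\lambda,\lambda]$ and use (15)–(16). With $n_F(v)=(1+e^{2bv})^{-1}$, the result is
$$\chi_0(v/\lambda^2)\,\big[n_F(v)\sigma\psi-n_F(-v)\tilde\sigma\psi\big]\doteq0 .$$

Let $\mu,\tilde\mu,\varrho$ be the spectral measures of $v$ in $\sigma\psi$, $\tilde\sigma\psi$ and $\xi=(\sigma+\tilde\sigma)\psi$. We have $\|\sigma(t)-\sigma\|\le V|t|$. Averaging $1-\cos vt$ over $0\le t\le2/v_1$ shows that each measure gives $\{|v|>v_1\}$ a mass of at most $CV^2/v_1^2$, up to a negligible term.

Taking $v_1=\lambda^2$ removes the cutoff:
$$\sigma\psi=n_F(-v)\xi+O(\lambda^{-3/2}),\qquad\tilde\sigma\psi=n_F(v)\xi+O(\lambda^{-3/2}).\tag{17}$$

**Step 3: the spin is nearly conserved.** Choose real Schwartz functions $\varphi_1,\varphi_2$, both of integral zero, such that:

- $\varphi_1$ is supported in $[0,1]$ and $\int\varphi_1e^{-t}dt=1$;
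- $\varphi_2(t)=e^{-t}$ for $t\ge0$.

Let $\Phi_1,\Phi_2$ be the fields with responses $\sqrt\lambda\varphi_1$ and $\sqrt\lambda\varphi_2$. Put $\Sigma=\int_{-\lambda}^\lambda\varphi_2(t)\sigma(t)\,dt$. Equations (4) and (16), applied to $\Phi_2$, give $\|\Sigma\psi\|\le C/\sqrt\lambda$.

Since $[\Phi_1(t),\sigma(t)]=0$, Eq. (4) also gives
$$[\Phi_1(-\lambda),\Sigma]=-\frac{\sqrt\lambda}2\iint_{t'<t<\lambda}\varphi_1(t')\varphi_2(t)\,[\sigma(t'),\sigma(t)]\,dt'\,dt .$$
The expectation of the left side in $\psi$ is $O(\lambda^{-1/2})$. That of the right side is $-i\sqrt\lambda\int v(1+v^2)^{-1}d\mu$, up to a negligible term. The last integral is therefore $O(1/\lambda)$, and the same is true for $\tilde\mu$.

Subtract the two bounds and use (17). The resulting integrand is nonnegative:
$$\int\frac{v\tanh bv}{1+v^2}\,d\varrho\le\frac C\lambda .$$
Splitting at $v_1=\lambda^{2/3}$ gives
$$\int\min(v^2,1)\,d\varrho\le Cv_1/\lambda+CV^2/v_1^2\le C\lambda^{-1/3}.$$
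Hence, for $|t|\le\lambda$,
$$\|(\sigma(t)-\sigma)\psi\|\le C(1+|t|)\lambda^{-1/6},\qquad\|(\sigma-\tilde\sigma)\psi\|\le C\lambda^{-1/6}.\tag{18}$$
The first estimate holds for $\tilde\sigma$ as well.

**Step 4: the vector lies in the wells.** For the test functions of $y$, $\dot y$ and $z$, Eqs. (4), (16) and (18) imply
$$\Big\|\Big(\phi(f)-\frac\sigma2\int_{-\infty}^0\varphi\Big)\psi\Big\|\le\|f\|+C\lambda^{-1/6}\int(1+|t|)|\varphi|\,dt,$$
up to a negligible term.

The response of $F$ is
$$\varphi_F(t)=2\lambda\omega_0^2\,e^{-\gamma|t|}\,\frac{\sin\Delta t}\Delta,\qquad\Delta^2=\omega_0^2-\gamma^2,$$
continued analytically when $\Delta^2\le0$. It is odd and decays exponentially, as do its first two derivatives. Its integral over the negative axis is $-2\lambda$.

Let $\varphi_\rho$ be its convolution with $\frac\lambda2e^{-\lambda|t|}$. The responses of $y$, $\dot y$ and $z$ are $\varphi_\rho/\lambda$, $-\varphi_\rho'/\lambda$ and $-\varphi_\rho''/\lambda^2$. The second has integral zero over the negative axis. We conclude that
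$$\|(y+\sigma)\psi\|+\|\dot y\psi\|+\|z\psi\|\le C\lambda^{-1/6},$$
and likewise for the tilde variables.

It follows that $\mathcal I\psi=\psi+O(\lambda^{-1/6})$. Each of the two terms of $\mathcal B\psi$, before subtraction, equals $-\psi+O(\lambda^{-1/6})$, so they cancel to this order. Equations (12) and (15) now give
$$U_0(3\ell)\psi=e^{-3iE\ell}\psi+O(\ell\lambda^{-1/6}).$$

By (18), the part of $\psi$ with $\sigma\ne\tilde\sigma$ is $o(1)$. In the other two sectors, displacement by $f_{s\equiv\pm1}$ turns $L_0$ into $L_B$. By (3), the displaced vectors still have their quanta in $|x|\le\ell$, up to a negligible error. After translation by $3\ell$, only their vacuum components overlap with the original vectors. Therefore
$$1-o(1)=|\langle\psi,U_0(3\ell)\psi\rangle|\le|\langle\Omega_+,\psi\rangle|^2+|\langle\Omega_-,\psi\rangle|^2+o(1).\qquad∎$$

### B. Population difference

We now prove the theorem. Put
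$$X(t)=\langle\Xi,U(t)\Xi\rangle,\qquad\Xi_\pm=\hat w^{\pm1}\Xi,\qquad j_\pm=\hat w^{\pm1}j .$$
By (3), inserting $\hat w^{\pm1}$ changes every scalar product between path vectors by a factor $\doteq1$, uniformly in the paths. So $\Xi_\pm\doteq\Xi$ and $\|j_\pm\|\le2\|j\|$.

The integration by parts that gave (5) also gives $\mathcal A\Xi_+=ij_+$ and $\mathcal A^*\Xi_-=-ij_-$. In addition, $X(t)=\langle\Xi_-,Z(t)\Xi_+\rangle$.

Decompose $Z(t)\Xi_+$ into $X(t)\Xi_+$ and a part orthogonal to $\Xi_-$. Eliminating the second part gives the exact memory equation
$$\dot X(t)=-\int_0^tM(t')X(t-t')\,dt',\qquad M(t)=\langle j_-,e^{-t\bar{\mathcal A}}j_+\rangle,\tag{19}$$
where $\bar{\mathcal A}=\mathcal A-i|\Xi_+\rangle\langle j_-|$. Its semigroup preserves the space of odd vectors orthogonal to $\Xi_-$, which contains $j_+$. On that space, $\bar{\mathcal A}+C(\eta^2+\|j\|)$ is m-accretive.

We use the following theorem of Wei [16]. If an operator $T$ on a Hilbert space is m-accretive and $\|(T-iE)\psi\|\ge\varepsilon\|\psi\|$ for all real $E$ and all $\psi$ in its domain, then $\|e^{-tT}\|\le e^{\pi/2-\varepsilon t}$.

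Its hypothesis holds here for large $\lambda$. Otherwise, Lemma 3 would give an odd unit vector close to ${\rm span}(\Omega_\pm)$ and orthogonal to $\Xi_-$. This contradicts part 1 of Lemma 1. Thus
$$|M(t)|\le C\|j\|^2e^{-\varepsilon t/2}.\tag{20}$$

Now $|\dot X|\le\|j\|$ and $-\ddot X(t)=\langle j,U(t)j\rangle$. Differentiating (19) gives
$$|M(t)-\langle j,U(t)j\rangle|\le C\|j\|^3/\varepsilon .$$
Use this estimate and Lemma 2 for $t\le\varepsilon^{-2}$, and use (20) for later times. Both $\|j\|$ and $e^{-c\ell}$ are smaller than every fixed power of $\varepsilon$. Dominated convergence and Lemma 1 give
$$\int_0^\infty M\,dt=\|j\|^2\sqrt{\frac\pi{2B}}\,(1+o(1))=k(1+o(1)),\qquad\int_0^\infty t|M|\,dt\le\frac{C\|j\|^2}{\varepsilon^2}.$$

Since $|X|\le1$, Eq. (19) implies
$$|\dot X+kX|\le o(k)+\|j\|\int_0^\infty t'|M|\,dt'+\int_t^\infty|M|\,dt' .$$
The middle term is $o(k)$, and the time integral of the last term is $o(1)$. Hence $\sup_t|X(t)-e^{-kt}|\to0$.

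Put $e_\pm=(\Omega_+\pm\Omega_-)/\sqrt2$. By parity,
$$P(t)={\rm Re}\langle U(t)e_+,\sigma U(t)e_-\rangle .$$
By Lemma 1, $e_+$ is within $o(1)$ of the invariant vector $\hat\Omega$, and $\sigma e_+=e_-=\Xi+o(1)$. Unitarity gives $P(t)={\rm Re}\,X(t)+o(1)$ uniformly in $t$. This proves the first statement.

For the preparation of Ref. [4], the initial vector is $\psi_0=|+\rangle\langle+|\otimes|0\rangle$. Define
$$\xi(t)=\int_0^tU_0(-t')(\sigma_x-\tilde\sigma_x)U_0(t')\psi_0\,dt' .$$
For each of the two terms, the overlap of the integrands at times $t'$ and $t''$ has modulus $e^{-{\rm Re}\,G(t'-t'')}$. Since ${\rm Re}\,G(t)\ge c\lambda\min(t^2,|t|)$, we get $\|\xi(t)\|^2\le Ct/\sqrt\lambda$.

One integration by parts in Duhamel's formula gives, for $t\le\ell$ and $V\le\lambda^{1/9}$,
$$\|(U(t)-U_0(t))\psi_0\|\le C(V+V^2\ell)\sqrt\ell\,\lambda^{-1/4}\to0 .$$
The population therefore stays at $1-o(1)$ until time $\ell$.

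Up to a phase, $U_0(\ell)\psi_0$ is $\Omega_+$ displaced by $-e^{-iu\ell}f_{s\equiv1}$. By (3), this outgoing displacement changes the later dynamics only through terms proportional to $\sigma$ and $\tilde\sigma$ whose norms have time integral $O(\lambda e^{-2\theta\ell})$. The population at time $\ell+t$ is thus $P(t)+o(1)$, uniformly in $t$. Since $k\ell\to0$, the theorem is proved. ∎

### C. Validity range of the approximations

**The golden rule.** Equations (1) and (2) give
$$\log(k/k_{\rm GR})=2\delta\,(\log\lambda+O(1))+o(1).$$
Within the range $V^2\le c_0\lambda$, it follows that
$$\sup_{t\ge0}|P(t)-e^{-k_{\rm GR}t}|\to0\quad\Longleftrightarrow\quad\frac{V^2\log\lambda}\lambda\to0 .$$
When $V^2$ is proportional to $\lambda$, the NIBA kernel underestimates the rate by a factor of order $\lambda^{2\delta}$, and the maximal error in the population tends to one. The enhancement comes from the arms of the staircase. They describe short virtual spin flips while the bath tunnels between the wells.

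**The short-time approximation.** The closed expression of Ref. [4] solves
$$\dot P=-P\int_0^tV^2e^{-at'^2}\cos\lambda t'\,dt' .$$
The Taylor expansion of $G$ gives $a=\langle F^2\rangle/2$. Reference [4] prints twice this value, and the following argument covers both choices.

For $V^2=o(\lambda)$, the solution is $e^{-k_{\rm st}t}+o(1)$ uniformly in time, where
$$k_{\rm st}=\tfrac12V^2\sqrt{\pi/a}\;e^{-\lambda^2/4a}.$$
Indeed, its exponent differs from $-k_{\rm st}t$ by at most $V^2/2a$. Cauchy–Schwarz and the inequality $\coth x<2\coth2x$ give
$$\lambda^2\le S\,\mathcal J[\coth b\omega]<2S\langle F^2\rangle .$$
Thus $\lambda^2/4a<S$, and both sides are proportional to $\lambda$. The ratio $k_{\rm st}/k$ grows exponentially, so the maximal error of this expression tends to one at every fixed temperature. This need not show in comparisons at moderate coupling or over times short compared with the lifetime. The apparent loss of tunneling reported in Ref. [4] is, in the regime of the theorem, a long but finite lifetime $1/k$.

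**The adiabatic side.** As a consistency check, Stirling's formula for large $\delta$ turns (2) into
$$\frac{2\Lambda}\pi\sqrt{\frac\pi{2B}}\,\exp\Big[-S+2\delta\log\frac{e\Lambda b^2}\delta+4\delta I-\frac{\beta V^2}{4\lambda}\Big].$$
The prefactor no longer depends on $V$. The correction to $-S$ is the expansion, for $V\ll\lambda$, of
$$2\int_0^b\big(\sqrt{W^2+V^2}-W\big)\,d\tau-\tfrac\beta2\big(\sqrt{\lambda^2+V^2}-\lambda\big).$$
This is the change of action expected on the lower adiabatic surface. The theorem itself covers only bounded $\delta$.

## IV. Conclusions

For the unbiased spin-boson model with peaked spectral density, the exact population difference at strong coupling is $e^{-kt}+o(1)$ at all times, with $k$ given by Eq. (2). The result holds for under- and overdamped oscillators, at every fixed positive temperature, and for $V^2=O(E_r)$. It locates the breakdown of the golden rule at $V^2\sim E_r/\log E_r$ and gives the rate beyond that point.

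The result is asymptotic, and we have not given numerical error constants at finite coupling. Nonzero bias, zero temperature and $V^2\gg E_r$ are not covered. For an initially undisplaced bath, the proof requires $V\le E_r^{1/9}$.
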